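# Kinetics of nucleation with a limit droplet size: the exact boundary between the smooth and the pulse regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nucleation under a steady supply of vapor is studied for droplets whose growth stops at a limit size. The long-time behavior is determined for every value $L$ of the rescaled limit size. The nucleation rate tends to a constant if $L\le L_c=2.2574\ldots$, and to a periodic train of pulses if $L>L_c$. The boundary $L_c$ is given by an explicit formula. Up to and including $L_c$, the stationary state attracts every positive solution. Thus the analogue of Wright's conjecture holds for the logistic equation with the distributed delay that describes this process.

## 1. Introduction

In a first order phase transition, droplets are born from a supersaturated vapor and then consume it. If they grow without bound, consumption accelerates so quickly that nucleation is confined to one short period. If growth stops at a limit size, a steady supply of vapor keeps nucleation going forever. The question is then what it does in the long run.

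This problem was posed by Kurasov [1]. Assume free molecular growth, a linearly growing ideal supersaturation, and the exponential approximation for the nucleation rate. After rescaling, the condensed substance $g$ and the spectrum (the nucleation rate) $f$ obey

$$g(z)=\int_{-\infty}^z W(z-x)f(x)\,dx,\qquad f(z)=e^{z-g(z)},\qquad W(s)=\min(s,L)^3. \tag{1}$$

The only parameter is the limit size $L$, denoted $x_{lim}$ in [1]. That paper describes a smooth regime for $L\ll1$ and a pulse regime for $L\gg1$, and gives two approximate constructions near $L=2$. It neither locates the boundary between the regimes nor proves convergence in either of them.

We shall see that (1) is a logistic equation with distributed delay. The best published global result that I know to apply is the $3/2$ theorem of Liz, Tkachenko and Trofimchuk [3], which gives relaxation for $L\le3/2$. The mean delay criterion of Bernard and Crauste [4] gives linear stability for $L<2\pi/3$. For a single point delay, Wright [2] conjectured that global stability lasts up to the linear threshold; this was proved with computer assistance in [5, 6]. Nakata [7] found explicit periodic solutions for a uniform kernel. Niethammer, Pego, Schlichting and Velázquez [8] studied oscillations in a related nucleation model by formal and numerical methods.

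Let $\omega_c=2.081576\ldots$ be the least positive root of $(\omega^2-2)\sin\omega+2\omega\cos\omega=0$, and put

$$L_c=\frac{\omega_c^4}{3\,[(2-\omega_c^2)\cos\omega_c+2\omega_c\sin\omega_c-2]}=2.25742\ldots$$

The result consists of two statements.

- **(A) Smooth regime.** If $0<L\le L_c$, then $f(z)\to L^{-3}$ as $z\to\infty$. The same holds when the process starts from any positive continuous spectrum on an interval of length $L$.
- **(B) Pulse regime.** If $L>L_c$, the solution of (1) converges to a nonconstant periodic solution $f_*$. More precisely, there are points $z_j\to\infty$ such that $z_{j+1}-z_j$ tends to a period of $f_*$, and $f(z_j+\cdot)\to f_*$ uniformly on bounded subsets of $[0,\infty)$.

The proof borrows several classical ideas:

- alternating amplitude bounds (Wright [2]);
- comparison with a fundamental solution (Myshkis [9]);
- non-crossing phase curves and zero counting (Kaplan and Yorke [10], Mallet-Paret and Sell [11]);
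- Popov and circle type frequency inequalities from control theory.

The exact threshold comes from inequality (15), which is of Cramér–Rao type. All decimal constants below are values of elementary functions. No numerical solution of (1) is used.

## 2. Kinetic equation under smooth external conditions

### 2.1 Rescaling

Any solution of (1) satisfies $f\le e^z$ and $g\le6e^z$. For $z\le-2$ the right side of (1) is a contraction on bounded nonnegative functions $g$. So the solution exists and is unique there, and it continues as the solution of a Volterra equation. Differentiation gives

$$(\ln f)'(z)=1-3\int_0^L s^2f(z-s)\,ds. \tag{2}$$

Put $u(t)=\ln(L^3f(Lt))$ and $v=e^u-1$. Let $k(s)=3s^2$ on $[0,1]$, and $k=0$ elsewhere. Then

$$u'=-L\,k*v,\qquad (k*v)(t)=\int_0^1k(s)v(t-s)\,ds. \tag{3}$$

The solution that comes from (1) is denoted by $U$. It satisfies $U(t)=Lt+3\ln L+o(1)$ and $U'(t)\to L$ as $t\to-\infty$.

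We need the transform

$$K(\lambda)=\int_0^1k(s)e^{-\lambda s}ds=6\lambda^{-3}\bigl[1-e^{-\lambda}(1+\lambda+\lambda^2/2)\bigr].$$

Write $K(i\xi)=C(\xi)-iS(\xi)$, so that

$$C=\frac{3[(\xi^2-2)\sin\xi+2\xi\cos\xi]}{\xi^3},\qquad S=\frac{3[(2-\xi^2)\cos\xi+2\xi\sin\xi-2]}{\xi^3}. \tag{4}$$

These satisfy $\xi C'=3(\cos\xi-C)$ and $\xi S'=3(\sin\xi-S)$. The number $\omega_c$ is the first positive zero of $C$, and $L_c=\omega_c/S(\omega_c)$.

Every solution of (3) is bounded for $t\ge0$. Indeed, $u'\le L$ gives $u'\le L(1-K(L)e^u)$ for $t\ge1$, so $u$ is bounded above. Then $u'$ is bounded below. Since $u'(t)>0$ whenever $u<0$ on $[t-1,t]$, $u$ is bounded below too.

Call a solution *entire* if it is defined and bounded on the whole line. Any sequence of shifts $u(t_n+\cdot)$ with $t_n\to\infty$ has a subsequence converging in $C^1_{loc}$ to an entire solution. So (A) follows once we show that zero is the only entire solution.

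The $C^1_{loc}$ closure of the shifts of an entire solution is compact and consists of entire solutions. Passing to this closure, we may treat the suprema and infima below as attained.

### 2.2 Bounds for the amplitude

Let $u$ be entire or equal to $U$. Suppose $L\le\Lambda$ and $e^u\ge1-\alpha$, where $0<\alpha\le1$. Then

$$u\le\Psi_\Lambda(\alpha):=-\ln K(\Lambda)-\frac1\alpha\Bigl(1-\frac{K(\Lambda+\Lambda\alpha)}{K(\Lambda)}\Bigr). \tag{5}$$

It suffices to check this at a maximum $t_0$. (If $U$ is positive somewhere, it cannot increase forever afterwards.) Put $Y=k*e^u$, so that $Y(t_0)=1$. Since $u'\le\Lambda\alpha$, we have $Y'\le\Lambda\alpha Y$. Hence $u'(t_0-s)\le\Lambda(1-e^{-\Lambda\alpha s})$, and

$$1=Y(t_0)\ge e^{u(t_0)}\int_0^1k(s)e^{-\Lambda s}\exp\frac{1-e^{-\Lambda\alpha s}}{\alpha}\,ds .$$

Jensen's inequality for the weight $k(s)e^{-\Lambda s}/K(\Lambda)$ gives (5). In particular $\Psi_{5.3}(1)<2.458$, so

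$$L\max(1,e^u)\le62\qquad\text{for }L\le5.3. \tag{6}$$

Now let $u$ be entire. Put $M=\sup u$, $\mu=-\inf u$, $\gamma=e^M-1$ and $\alpha=1-e^{-\mu}$. At an extremum $k*v=0$, so $M,\mu\ge0$. The function

$$V(t)=u(t)-L\int_0^1(1-s^3)v(t-s)\,ds$$

satisfies $V'=-Lv$ and $k*V=u$. Thus $u$ lies between the extreme values of $V$, and these are taken where $u=0$. Since $-L\gamma\le u'\le L\alpha$, for any $\Lambda\ge\max(L,1)$ we get

$$M\le\int_0^\Lambda\Bigl(1-\frac{x^3}{\Lambda^3}\Bigr)\min(\alpha,1-e^{-\alpha x})\,dx,\qquad \mu\le\int_0^\Lambda\Bigl(1-\frac{x^3}{\Lambda^3}\Bigr)\min(\gamma,e^{\gamma x}-1)\,dx .$$

Put

$$\rho=\int_0^\Lambda\Bigl(1-\frac{x^3}{\Lambda^3}\Bigr)\min(1,x)\,dx=\frac{3\Lambda}4-\frac12+\frac1{20\Lambda^3}.$$

In the first integral use $1-e^{-y}\le y-y^2/3$ for $0\le y\le1$. In the second, the excess of the minimum over $\gamma\min(1,x)$ is nonnegative and vanishes for $x\ge1$, so we may replace its weight by one. This gives

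$$M\le\rho\alpha-\Bigl(\frac19-\frac1{18\Lambda^3}\Bigr)\alpha^2, \tag{7}$$

$$\mu\le\Bigl(\rho+\frac12\Bigr)\gamma+1-\Bigl(1+\frac1\gamma\Bigr)\ln(1+\gamma)\le\rho\gamma+\frac{\gamma^2}6. \tag{8}$$

### 2.3 Zeros of differences

A solution $u$ of (3), its derivative, and the difference of two solutions all satisfy an equation

$$y'=-k*p,\qquad p=b(t)y, \tag{9}$$

with continuous $b>0$. In each case $b/L$ is a secant or tangent slope of the exponential. Consequently

$$y''(t)=3p(t-1)-\int_0^16s\,p(t-s)\,ds. \tag{10}$$

- **(C)** Suppose $y\ne0$ and $b\ge\beta$ on an interval of length $\ell$. Then $\ell\le2.85$ if $\beta=1$, and $\ell\le2.37$ if $\beta=1.94$.

*Proof.* Suppose $y>0$ and $b\ge\beta$ on $[-1,\tau]$, with $\tau\ge1$ and $y(0)=1$. Let $X$ solve $X'=-\beta\,k*X$ with $X(0)=1$ and $X=0$ for $t<0$. Variation of constants gives $y=X-X*r$ on $[0,\tau]$ with $r\ge0$. Hence $X$ has no first zero there, and $X>0$.

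Iterating the integral equation for $X$ twice gives an upper bound. Since $k$ has mean $3/4$ and variance $3/80$, it reads

$$X(\tau)\le1-\beta\Bigl(\tau-\frac34\Bigr)+\frac{\beta^2}2\Bigl[\Bigl(\tau-\frac32\Bigr)^2+\frac3{40}\Bigr].$$

The right side is negative for $(\beta,\tau)=(1,1.85)$ and for $(1.94,1.37)$. ∎

Assume now that $b\le62$. Call a zero $\tau$ of $y$ *regular* if the following two conditions hold.

1. $y\not\equiv0$ on $[\tau-1,\tau]$.
2. After replacing $y$ by $-y$ if necessary, there is $c\in[\tau-1,\tau-\frac12]$ with $y\le0$ on $[\tau-1,c)$ and $y\ge0$ on $(c,\tau]$.

- **(D)** Every zero after a regular zero is regular and simple, and lies more than $1/2$ after the preceding zero.

*Proof.* For $\tau\le t\le\tau+\frac12$ put $\phi(t)=\int_{\tau-1}^\tau k(t-x)p(x)\,dx$. Then $\phi(\tau)=-y'(\tau)\ge0$. By condition 1, $p$ is therefore positive somewhere on $(c,\tau)$.

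For $t>\tau$ the ratio $r(x)=k(t-x)/k(\tau-x)$ is nondecreasing on $[\tau-1,\tau)$ and strictly increasing on $[t-1,\tau)$. Hence

$$\phi(t)=r(c)\phi(\tau)+\int_{\tau-1}^\tau[r(x)-r(c)]\,k(\tau-x)p(x)\,dx\ge0,$$

with strict inequality for $t$ near $\tau$. So $Q(t)=\int_\tau^t\phi$ is positive and nondecreasing. By (9),

$$-y(t)=Q(t)-\int_\tau^t(t-x)^3b(x)\,(-y(x))\,dx .$$

This shows that $-y>0$ just after $\tau$. As long as $-y$ stays nonnegative, we have $-y\le Q$, and so $-y(t)\ge(1-62/64)Q(t)>0$. Thus the next zero $\tau'$, if there is one, has $d=\tau'-\tau>1/2$. Since $\tau'-1>c$, this zero is regular.

If $d\ge1$, then $y'(\tau')=-k*p>0$. If $d<1$ and $y'(\tau')=0$, then $(k*p)(\tau')=0$, and (10) gives

$$y''(\tau')=3p(\tau'-1)-\int_0^16s\Bigl(1-\frac sd\Bigr)p(\tau'-s)\,ds>0 .$$

This is impossible, because $y<0$ just before $\tau'$. Induction completes the proof. ∎

Call a solution of (9) on the whole line *slow* if it has a strict constant sign near $-\infty$. Its first zero is regular and simple. By (D), all its zeros are regular, simple, and more than $1/2$ apart.

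- **(E)** Let a solution $y$ of (9) be a locally uniform limit of slow functions $y_n$. If $y(t_0)=y'(t_0)=0$, then $y\equiv0$ on $[t_0-1,\infty)$.

*Proof.* Suppose infinitely many $y_n$ vanish somewhere in $[t_0-2,t_0-1]$. A limit $\tau$ of these zeros satisfies condition 2. By (D) it cannot be regular. So $y\equiv0$ on $[\tau-1,\tau]$, and hence at all later times.

Otherwise $y$ does not change sign on $[t_0-2,t_0-1]$. Unless it vanishes identically there, its first zero in $[t_0-1,\infty)$ is regular and simple. Then $t_0$ is simple by (D), a contradiction. ∎

### 2.4 The sequence of peaks

Let $1.94<L\le5.3$. By (6), the following functions are slow:

- $U$ and $U'$;
- $U(\cdot+\tau)-U$, for every $\tau\ne0$;
- $w-U(\cdot+\tau)$, for every entire solution $w$ and every $\tau$.

Consequently the phase curve $(U,U')$ meets neither itself nor the phase curve of any entire solution.

**The peaks decrease.** The function $U$ changes sign infinitely often. Otherwise it would eventually be monotone and tend to zero, so that $b\to L$, contradicting (C).

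Let $M_j$ be its maxima, at times $t_j$, and $m_j$ the subsequent minima, at times $s_j$. Put $m_0=-\infty$. The rising arcs of the phase curve are graphs over $(m_{j-1},M_j)$ in the upper half plane. The falling arcs are graphs over $(m_j,M_j)$ in the lower half plane.

Each new arc starts under the previous rising arc, or over the previous falling arc, and cannot cross it. By induction,

$$m_1<m_2<\dots<0<\dots<M_2<M_1 .$$

Denote the limits by $m_\infty$ and $M_\infty$.

**Every entire solution lies between $m_\infty$ and $M_\infty$.** Let its extreme values be $m$ and $M$. We show that $m>m_{j-1}$ implies $M<M_j$.

Suppose $M\ge M_j$, and take a solution $w$ in the closure of its shifts with $w(0)=M$. It cannot stay above $M_j>0$ on a left half-line, since it would then be unbounded. So $w(\tau)=M_j$ and $w'(\tau)\ge0$ for some $\tau$. Non-intersection gives $w'(\tau)>0$.

Let $G$ be the function whose graph is the rising arc ending at $M_j$. Following $w$ backwards from $\tau$, non-intersection forces $w'>G(w)\ge0$ for all $t\le\tau$. As $w\ge m>m_{j-1}$, the derivative $w'$ is bounded away from zero for $t\le\tau-1$. This contradicts boundedness.

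The same argument with a falling arc shows that $M<M_j$ implies $m>m_j$. Induction from $m_0=-\infty$ proves the claim.

**The limit.** If $M_\infty=0$, a limit $w$ of $U(s_j+\cdot)$ has $w\le0$ and $w'(0)=0$. By (3) it vanishes on $[-1,0]$, so $m_\infty=0$. Likewise $m_\infty=0$ implies $M_\infty=0$. Suppose now that $m_\infty<0<M_\infty$.

The gaps $t_{j+1}-t_j$ exceed $1$, and we claim that they are bounded. Let $\tau$ be the zero of $U$ in $(s_j,t_{j+1})$. By (3), $t_{j+1}-\tau\le1$. If $\tau-s_j\ge2$, then monotonicity and (3) give

$$M_\infty\le U(t_{j+1})\le L\,(1-e^{U(\tau-1)}).$$

Hence $U'\ge M_\infty$ on $[s_j+1,\tau-1]$, and $\tau-s_j\le2+|m_1|/M_\infty$. The falling phases are bounded in the same way.

Every limit $w$ of $U(t_j+\cdot)$ has $w(0)=M_\infty$ and $w'(0)=0$. By (E), applied to differences, all these limits coincide on $[-1,\infty)$. If $T$ is a limit point of the gaps, then $w(T+\cdot)$ is one of these limits, so $w$ is $T$-periodic on $[-1,\infty)$.

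On $[0,T]$ the function $w$ falls once and rises once. Therefore $T$ is its minimal period, and the gaps converge to $T$. By (E) the zeros of $w$ are simple. We have proved the following alternative.

- **(F)** For $1.94<L\le5.3$, either $U\to0$ and every entire solution vanishes, or $U$ converges, in the sense of (B), to a periodic solution with exactly two zeros per period.

## 3. Smooth regime

### 3.1 The case $L\le1.94$

Take $\Lambda=1.94$ in (7) and (8). With $\rho=0.962$ and $c=0.103$, every entire solution satisfies

$$M\le\rho\alpha-c\alpha^2,\qquad \mu\le\rho\gamma+\gamma^2/6 .$$

If one of $M,\mu$ is zero, so is the other. Otherwise we combine the four inequalities

$$\frac1\gamma\ge\frac1M-\frac12,\qquad \frac1M\ge\frac1{\rho\alpha}+\frac c{\rho^2},\qquad \frac1\alpha\ge\frac1\mu+\frac12,\qquad \frac1\mu\ge\frac1{\rho\gamma}-\frac1{6\rho^2}.$$

They give $0.0805/\gamma\le0.0562$, so $\gamma>1.43$. But $M\le\rho-c$ gives $\gamma<1.37$. Hence every entire solution vanishes, which proves (A) in this case.

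### 3.2 The case $1.94<L\le L_c$

By (F) it suffices to exclude a periodic solution $u$ with exactly two zeros per period.

Take $\Lambda=2.26$, for which $\rho<1.2$. Starting from $\alpha=1$, apply (5) and the first inequality of (8) alternately, rounding upwards:

| $\alpha$ used | bound for $M$ | bound for $\mu$ |
|---|---|---|
| 1 | 0.851 | 1.797 |
| 0.835 | 0.776 | 1.557 |
| 0.790 | 0.753 | 1.487 |
| 0.774 | 0.745 | 1.463 |

Since $(e^u-1)/u$ is increasing, the last row gives

$$0.525\le v/u\le1.486. \tag{11}$$

So $u$ solves (9) with $b\ge1.94$ where $u>0$, and with $b\ge1$ where $u<0$. By (C) the period is at most $5.22$. The fundamental frequency $\omega$ therefore exceeds $1.2$.

Let $\langle\cdot\rangle$ denote the mean over a period. By (3), $\langle v\rangle=0$. Write $v=\sum_{n\ne0}c_ne^{in\omega t}$ and $\xi_n=n\omega$. For $n\ge1$, the $n$-th Fourier coefficient of $u$ is

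$$L\,\frac{S(\xi_n)+iC(\xi_n)}{\xi_n}\,c_n. \tag{12}$$

The identity $\langle vu'\rangle=0$ becomes

$$\sum_{n\ge1}C(\xi_n)|c_n|^2=0. \tag{13}$$

**Low frequencies: $1.2\le\omega\le5/3$.** By (11), $(v-0.525u)(1.486u-v)\ge0$. Average this inequality, discard the contribution of $\langle u\rangle^2$, and use (12) and $0.78L^2>2.93$. Then add $\vartheta$ times (13). With $R=S/\xi$ and $q(y)=1-2.011y+0.78y^2$, we obtain, for every real $\vartheta$,

$$\sum_{n\ge1}H(\xi_n)|c_n|^2\le0,\qquad H=q(LR)+2.93\,\frac{C^2}{\xi^2}+\vartheta C. \tag{14}$$

We choose $\vartheta$ so that $H(\xi_n)>0$ for all $n$, which forces $v\equiv0$. The choice is given in the table below, where

$$\vartheta_0(\omega)=\frac{0.297}{C(\omega)}-\frac{2.93\,C(\omega)}{\omega^2},$$

and $H_0$ is $H$ with $q(LR)$ replaced by $q(2.26R)$.

| $[\omega_1,\omega_2]$ | $\vartheta$ | $C(\omega_2)$ | $\vartheta_0(\omega_2)<$ | $C(2\omega_1)$ | $R(2\omega_1)$ | $H_0(2\omega_1)>$ |
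|---|---|---|---|---|---|---|
| [1.2, 1.25] | −0.5 | 0.57312 | −0.556 | −0.21696 | 0.36303 | 0.007 |
| [1.25, 1.35] | −0.2 | 0.50983 | −0.237 | −0.28075 | 0.33771 | 0.012 |
| [1.35, 1.5] | 0.2 | 0.41030 | 0.190 | −0.39950 | 0.28735 | 0.007 |
| [1.5, 1.6] | 0.5 | 0.34154 | 0.479 | −0.55023 | 0.21395 | 0.033 |
| [1.6, 5/3] | 0.7 | 0.29492 | 0.697 | −0.62898 | 0.16744 | 0.023 |

*The first harmonic.* Since $q>-0.297$, we have $H(\omega)\ge C(\omega)(\vartheta-\vartheta_0(\omega))$. On $[1.2,5/3]$ the function $C$ is positive and decreasing, so $\vartheta_0$ is increasing. The fourth column now gives $H(\omega)>0$.

*Harmonics with $\xi\ge3.4$.* The function $R=\int_0^13s^3\,\frac{\sin\xi s}{\xi s}\,ds$ decreases on $(0,4.49]$, and $R(3.4)=0.1236$. For $\xi\ge4.49$, (4) gives $R\le3/(\sqrt{\xi^4+4}+2)<0.135$. As $q$ decreases on $(-\infty,1.28]$, we get $q(LR)>0.45$. Also $|C|\le3.05/\xi$ by (4). Therefore

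$$H>0.45+0.31C^4-0.7|C|>0 .$$

*Harmonics with $2\omega_1\le\xi\le3.4$.* Here $H\ge H_0$, so by the last column it suffices to show that $H_0$ increases.

At $\xi=2.9$ we have $C=-0.504$, $C'=-0.483$ and $R'=-0.243$. Since $|C''|\le3/5$ and $|R''|\le1/6$, it follows that $C'<0$ and $R'<-0.15$ on $[2.4,3.4]$.

Next, $\xi^2(C/\xi)'=3\cos\xi-4C$. This is at most $-2.21+2.02$ on $[2.4,2.9]$, and at most $-2.90+2.76$ on $[2.9,3.4]$. So $C^2/\xi^2$ increases. If $\vartheta<0$, all three terms of $H_0$ increase.

If $\vartheta>0$, then $\xi\ge2.7$, and the derivative of $q(2.26R)$ exceeds $0.33$. On the other hand,

$$\vartheta|C'|\le\frac{3\vartheta\,(1+C(2\omega_1))}{2\omega_1}<0.25 .$$

So $H_0$ increases in this case too. The low frequencies are excluded.

**High frequencies: $\omega\ge5/3$.** Let $N$ be the primitive of $v$ with zero mean. We have

$$e^uu'=v',\qquad \langle v'N\rangle=-\langle v^2\rangle,\qquad \langle vN^2\rangle=\langle N'N^2\rangle=0 .$$

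Hence, for every real $\kappa$,

$$0\le\bigl\langle e^u(u'+\kappa N)^2\bigr\rangle=\langle u'v'\rangle-2\kappa\langle v^2\rangle+\kappa^2\langle N^2\rangle. \tag{15}$$

The right side is exactly quadratic in the coefficients $c_n$, whatever the amplitude.

Put $\Phi(\xi)=L_c\,\xi S(\xi)-\theta C(\xi)$, so that $\Phi(\omega_c)=\omega_c^2$. Fix $\theta=3.4326\ldots$ by the condition $\Phi'(\omega_c)=2\omega_c$. Take $\kappa=\omega\omega_c$ in (15), and use (12) and (13):

$$\sum_{n\ge1}\Bigl[\frac L{L_c}\Phi(n\omega)-B_n\Bigr]|c_n|^2\ge0,\qquad B_n=2\omega\omega_c-\frac{\omega_c^2}{n^2}>0. \tag{16}$$

We shall show that

$$\Phi(\omega)\le B_1,\qquad \Phi(n\omega)<B_n\quad(n\ge2). \tag{17}$$

Since $L\le L_c$, (16) and (17) force $c_n=0$ for $n\ge2$. Then both $u$ and $e^u$ are trigonometric polynomials of degree at most one. This is possible only if $u$ is constant.

By (4),

$$\Phi=-A_1\cos\xi+A_2\sin\xi-\frac{6L_c}{\xi^2},\qquad A_1=3L_c+\frac{6(\theta-L_c)}{\xi^2},\qquad A_2=\frac{6L_c-3\theta}{\xi}+\frac{6\theta}{\xi^3}.$$

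Numerically, $A_1\approx6.7723+7.051/\xi^2$ and $A_2\approx3.247/\xi+20.596/\xi^3$. For $\xi\ge2.7$ we have $\xi A_2<6.08$. The inequality $\sqrt{A_1^2+A_2^2}\le A_1+A_2^2/(2A_1)$ then gives

$$\Phi(\xi)<6.773\qquad(\xi\ge2.7). \tag{18}$$

*The case $n=1$.* If $\omega\ge2.7$, then $B_1>6.9$, and (18) applies. For $5/3\le\xi\le2.7$ we use

$$\Phi''=\int_0^1(6L_cs^3+3\theta s^4)\cos\xi s\,ds-L_c\,\xi\int_0^13s^4\sin\xi s\,ds .$$

Here $\cos\xi s\le\cos(5s/3)\le1-1.09s^2$, so the first term is below $1.39$. Since $\sin y\ge y-y^2/\pi$ on $[0,\pi]$, the subtracted term is at least $L_c(\xi^2/2-3\xi^3/(7\pi))>1.70$.

Thus $\Phi$ is concave on this interval and lies below its tangent at $\omega_c$. The value of that tangent at $\omega$ is exactly $B_1$.

*The case $n=2$.* With $\xi=2\omega$ we have $B_2=\omega_c\xi-\omega_c^2/4$. For $\xi\ge3.78$ this exceeds $6.773$, and (18) applies.

On $[10/3,3.78]$ we have $-\cos\xi\le0.982$, $\sin\xi\le-0.19$ and $A_2\ge1.24$. So $\Phi\le6.42-6.6/\xi^2$. At $\xi=10/3$ this bound equals $5.826$, while $B_2>5.855$. The slope of the bound is less than $\omega_c$, so $\Phi<B_2$ throughout.

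*The case $n\ge3$.* If $\omega\ge1.75$ or $n\ge6$, then $B_n>6.8$, and (18) applies. Otherwise $5\le n\omega\le8.75$. There $-\cos\xi\le0.79$, $A_1<7.06$ and $A_2<0.82$, so $\Phi<6.4<B_n$.

This proves (17) and completes the proof of (A).

## 4. Pulse regime

### 4.1 The case $L_c<L\le5.3$

The characteristic equation of (3) at $u=0$ is $\lambda+LK(\lambda)=0$. Its roots with $\operatorname{Re}\lambda\ge0$ satisfy $0<|\lambda|\le L$. A root $i\omega$ with $\omega>0$ requires $C(\omega)=0$ and $LS(\omega)=\omega$; in particular $\omega>\pi/2$.

If $\cos\omega\ge0$ at such a root, then (4) gives $\sin\omega\le0$ and $S(\omega)<0$, which is impossible. Hence $C'(\omega)=3\cos\omega/\omega<0$. The root is therefore simple, and

$$\operatorname{Re}\frac{d\lambda}{dL}=-\frac{\omega\,C'(\omega)}{|1+LK'(i\omega)|^2}>0 .$$

So every crossing of the imaginary axis is to the right, and one occurs at $L_c$. For $L>L_c$ there is a root with positive real part. By the principle of linearized instability [12, Chapter VII], the zero solution is then Lyapunov unstable.

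Take solutions that start arbitrarily close to zero, and shift each to the first time at which $|u|$ reaches a fixed small level. These times tend to infinity, and a limit of the shifted solutions is a nonzero entire solution. The first alternative of (F) is thus impossible, and (B) follows.

### 4.2 The case $L>5.3$

We return to the variables of (2) and put $\varphi=\ln f$. Since $L^3K(L)>5.39$ and $K(2L)\le3/(4L^3)$, bound (5) with $\Lambda=L$ and $\alpha=1$ gives $f<0.08$.

Set $D=L^3/16$, $\varepsilon=e^{-D}$ and $\eta=1.08L^3\varepsilon$. For $L\ge5.3$,

$$L^3\varepsilon<0.0136,\qquad L^4\varepsilon<0.072,\qquad \eta<0.015,\qquad (L+1.02)L^6\varepsilon^2<0.00117 .$$

Call $z$ *quiet* if $f(z)=\varepsilon$ and $f(z-s)\le1.08\,\varepsilon e^{-s}$ for $0\le s\le L$. By (2), $z$ is quiet whenever $f(z)=\varepsilon$ and $f\le\varepsilon$ on $[z-2L,z]$. In particular, the first point where $f=\varepsilon$ is quiet.

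**One pulse.** Shift a quiet point to $z=-D$. For $z\ge-D$, integration of (2) gives

$$\varphi(z)=z-h(z)-\int_{-D}^zW(z-x)f(x)\,dx, \tag{19}$$

where

$$h(z)=\int_{-D-L}^{-D}[W(z-x)-W(-D-x)]f(x)\,dx,\qquad 0\le h\le\eta .$$

Thus $0.985\,e^z\exp(-6e^z)\le f\le e^z$. In particular $f(-\ln6)>0.06$. The integrals of $f$ over $[-D,-1]$ and $[-D,0]$ exceed $0.146$ and $0.163$ respectively. Substituting these into (19) gives

$$\varphi\le z-0.146\min(z+1,L)^3\quad(z\ge-1),\qquad \varphi\le z-0.163L^3\quad(z\ge L). \tag{20}$$

On $[L-1,2L-1]$ we therefore have $f\le\nu\varepsilon e^{z-2L+1}$, where $\nu=e^{2L-1-0.0835L^3}$. For $L\ge5.3$, $\nu<0.059$ and $3L^2\nu<5$.

Let $T$ be the first point after $L-1$ where $f=\varepsilon$. On $[2L-1,T]$, equation (2) gives $\varphi'\ge0.986$, so $T$ is finite. By (20), $T\ge0.1005L^3\ge3L-1$. Hence $T$ is again quiet.

Treating the intervals $[L-1,2L-1]$ and $[2L-1,T]$ separately, we also find

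$$\int_{L-1}^Tf\le1.08\,\varepsilon,\qquad 3\int_0^Ls^2f(z-s)\,ds\le12\,\varepsilon\quad(2L-1\le z\le T). \tag{21}$$

**Comparison of two pulses.** Let $f$ and $\tilde f$ be two shifts of the solution, each quiet at $-D$. Let their next quiet points, as just constructed, be $T\le\tilde T$. Put $y=\varphi-\tilde\varphi$ and $\delta=\max_{[-D-L,-D]}|y|$.

Write $f-\tilde f=ay$, where $0<a\le(f+\tilde f)/2$. From (19),

$$|y(z)|\le\eta\delta+\int_{-D}^zW(z-x)\,a(x)|y(x)|\,dx. \tag{22}$$

On $[-D,L-1]$, bound $a$ by $e^z$ for $z\le-2.5$, by $0.08$ for $|z|\le2.5$, and by (20) for $z\ge2.5$. The integrals over this interval then satisfy

$$\int a\le0.49,\qquad \int e^{-0.8z}a\le3.76,\qquad \int e^{0.8z}a\le0.78 .$$

Put $J(z)=\int_{-D}^ze^{-0.8x}a|y|\,dx$. Since $W(s)\le2.63\,e^{0.8s}$, (22) gives $|y|\le\eta\delta+2.63\,e^{0.8z}J$. By Gronwall's inequality,

$$J(L-1)\le3.76\,e^{2.63\cdot0.49}\,\eta\delta<13.65\,\eta\delta .$$

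Hence $\int_{-D}^{L-1}a|y|\le28.5\,\eta\delta$.

Let $Y=\max_{[-D,T]}|y|$. By (21) and (22), $Y\le\eta\delta+L^3(28.5\,\eta\delta+1.08\,\varepsilon Y)$. Therefore

$$Y\le29L^3\eta\delta,\qquad \tilde T-T\le Y/0.986\le1.02\,Y .$$

For $0\le s\le L$ we have the identity

$$\varphi(T-s)-\tilde\varphi(\tilde T-s)=y(T-s)-y(T)+\int_T^{\tilde T}\bigl[\tilde\varphi'(z)-\tilde\varphi'(z-s)\bigr]dz .$$

By (2) and (21), $|y'|\le12\varepsilon Y$ on $[T-L,T]$, and $1-12\varepsilon\le\tilde\varphi'\le1$ on $[T-L,\tilde T]$. Consequently

$$|\varphi(T-s)-\tilde\varphi(\tilde T-s)|\le12\,\varepsilon(L+1.02)\,Y\le376\,(L+1.02)L^6\varepsilon^2\,\delta\le\delta/2 .$$

Apply this estimate to successive quiet points $z_j$ and $z_{j+1}$. The histories $\varphi(z_j+\cdot)$ on $[-L,0]$ converge geometrically, and so do the gaps $z_{j+1}-z_j$. By continuous dependence on the history, the limit solution is periodic. It takes the value $\varepsilon$ and also a value of at least $0.06$, so it is not constant. This completes the proof of (B).

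Statements (A) and (B) describe the long-time behavior of (1) for every limit size. Above $L_c$, I do not claim that the periodic solution is unique, or that it attracts other initial spectra. The decay of a metastable state, which is the other situation studied in [1], is not considered here.
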